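# Weakly action representable varieties of algebras: a structure theorem and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janelidze proved that every weakly action representable semi-abelian category is action accessible. The converse is false. For operadic varieties of algebras we replace his implication by an equivalence: if the actions on a single infinite-dimensional abelian algebra are weakly representable, then the actions on every algebra $X$ are weakly represented by $C\otimes\operatorname{End}X$, for one fixed "coordinate algebra" $C$. We use this to list all weakly action representable operadic varieties with one multiplication in characteristic not 2. We also list all action representable operadic varieties with finitely many multiplications over any field.

## 1. Introduction

Let $\operatorname{SplExt}(B,X)$ be the set of isomorphism classes of split extensions of $B$ with kernel $X$ in a semi-abelian category. A *weak representation* of the actions on $X$ is an object $T$ with a natural monomorphism $\operatorname{SplExt}(-,X)\to\operatorname{Hom}(-,T)$. The category is *weakly action representable* (WAR) if every $X$ has one. It is *action representable* if these monomorphisms can be chosen invertible.

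Janelidze [J, Theorem 4.6] proved that WAR implies action accessibility. His motivating example was associative algebras, with $T=\operatorname{End}X\times(\operatorname{End}X)^{\rm op}$. He asked under what conditions the converse holds [J, 6.3].

### Previous results

See [M1] for a survey.

* The converse fails for varieties of solvable groups (Gray [G]), for $k$-nilpotent ($k\ge3$) and $n$-solvable ($n\ge2$) Lie algebras (García-Martínez and Mancini [GM]), for commutative Poisson algebras [CMM], and for commutative associative algebras (corrigendum to [B+]).
* Known WAR varieties include Leibniz algebras [CMM], two-step nilpotent algebras [B+], and associative and matching dialgebras [M2]. The external weak actor of [B+, M2] gives sufficient conditions, to be checked for each $X$.
* Classifications were known for the stronger condition of action representability. For one multiplication over an infinite field, a computer-assisted proof [GTVV] shows that only abelian and (quasi-)Lie algebras occur. That paper asks what happens with several multiplications. Mancini [M2] answered this for operadic varieties in characteristic not 2 when the multiplications are all commutative, all anticommutative, or (over an infinite field) one of each.

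### New results

Let $\mathcal V$ be a nontrivial variety of algebras over a field $F$, with finitely many bilinear operations. Unless stated otherwise, $\mathcal V$ is *operadic*, meaning defined by multilinear identities. In characteristic 0 this is automatic. An algebra is *abelian* if all its products vanish.

Let $P(n)$ be the multilinear part of the free $\mathcal V$-algebra on $x_1,\dots,x_n$. Put $\Omega=P(2)$ and $U=\Omega^*$. Elements of $\Omega$ are binary operations on every $\mathcal V$-algebra. Define $(\tau e)(x,y)=e(y,x)$, and write $\tau$ also for the dual involution of $U$. A split extension of $B$ by $X$ is determined, up to isomorphism, by the linear map
$$\rho:B\to U\otimes\operatorname{End}X=\operatorname{Hom}(\Omega,\operatorname{End}X),\qquad \rho(b)(e)=e(b,-).$$

Let $C\supseteq U$ be a vector space with bilinear products $*_e$ depending linearly on $e\in\Omega$. For an associative algebra $A$, define operations on $C\otimes A$ by
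$$e(c\otimes a,\,c'\otimes a')=(c*_ec')\otimes aa'+(c'*_{\tau e}c)\otimes a'a .$$
Call $C$ a **coordinate algebra** for $\mathcal V$ if:

* **(C1)** $C\otimes A\in\mathcal V$ for every associative $A$;
* **(C2)** $\rho:B\to C\otimes\operatorname{End}X$ is a homomorphism for every split extension in $\mathcal V$.

**Theorem A.** *Over any field, the following are equivalent.*

*(a) $\mathcal V$ is WAR.*

*(b) For every $n$, the actions on some abelian algebra of dimension at least $n$ have a weak representation. (One infinite-dimensional abelian algebra suffices.)*

*(c) $\mathcal V$ has a coordinate algebra.*

For operadic varieties, this weakens the hypothesis of Janelidze's theorem and strengthens its conclusion to a necessary and sufficient condition.

For one multiplication, write $[x,y]=xy-yx$ and $x\circ y=xy+yx$. A *reparametrised product* is an operation $x\star y=\alpha xy+\beta yx$ with $\alpha,\beta\in F$ and $\alpha^2\ne\beta^2$.

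**Theorem B.** *Let $\operatorname{char}F\neq2$. An operadic variety $\mathcal V$ with one multiplication is WAR if and only if one of the following holds.*

1. *For some reparametrised product $\star$ and some $a,b\in F$, $\mathcal V$ satisfies*
$$(x\star y)\star z=0,\qquad x\star(y\star z)=a\,y\star(z\star x)+b\,z\star(y\star x).$$
2. *$\mathcal V$ is the variety of Lie algebras.*
3. *$\mathcal V$ is the variety of symmetric Leibniz algebras: $[\,,]$ satisfies the Jacobi identity, and $(x\circ y)\circ z=[x\circ y,z]=[x,y]\circ z=0$.*
4. *For some reparametrised product $\star$, $\mathcal V$ is defined by the left Leibniz identity $(x\star y)\star z=x\star(y\star z)-y\star(x\star z)$.*
5. *For some $q\in F^\times$, $\mathcal V$ is defined by the Jacobi identity for $[\,,]$ and*
$$[x,y\circ z]=[x,y]\circ z+y\circ[x,z],\qquad (x\circ y)\circ z-x\circ(y\circ z)=q\,[y,[x,z]].$$

*If $F$ is infinite and $\operatorname{char}F\ne2,3$, the hypothesis "operadic" can be dropped.*

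Type 5 is the Livernet–Loday family [MR]. If $q=\kappa^2$, direct expansion shows that its identities hold exactly when $x\circ y+\kappa[x,y]$ is associative. Type 1 goes beyond two-step nilpotent varieties: for $a=1$, $b=0$ its identities give $\dim P(3)=2$.

**Theorem C.** *Over any field, $\mathcal V$ is action representable if and only if either $\Omega=0$, or $\Omega$ is spanned by one operation and $\mathcal V$ is defined by anticommutativity and the Jacobi identity for that operation.*

This answers the question of [GTVV] for all operadic varieties with finitely many bilinear multiplications. None of the proofs uses a computer.

## 2. Coordinate algebras

Fix a basis $e_1,\dots,e_d$ of $\Omega$ and the dual basis $u_1,\dots,u_d$ of $U$. Encode the products of $C$ as
$$m:C\otimes C\to C\otimes U,\qquad m(c\otimes c')=\sum_p(c*_{e_p}c')\otimes u_p .$$
A functional $\varphi\in P(3)^*$ is determined by the following three bilinear forms on $\Omega$, which we regard as elements of $U\otimes U$:
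$$\varphi_0(e,f)=\varphi\big(e(f(x_1,x_2),x_3)\big),$$
$$\varphi_1(e,f)=\varphi\big(e(x_1,f(x_2,x_3))\big),\qquad \varphi_2(e,f)=\varphi\big(e(x_2,f(x_1,x_3))\big).$$

**Lemma 1.** *Condition (C2) is equivalent to*
$$\varphi_0=m(\varphi_1)+(1\otimes\tau)\,m(\varphi_2)\quad\text{for all }\varphi\in P(3)^*. \tag{H}$$
*For a field extension $K/F$, the variety $\mathcal V$ has a coordinate algebra if and only if the $K$-variety $\mathcal V_K$ with the same defining identities has one.*

*Proof.* Evaluated at $x_3\in X$, the equation $\rho(g(x_1,x_2))=g(\rho x_1,\rho x_2)$ reads
$$\sum_pu_p\otimes e_p(g(x_1,x_2),x_3)=\sum_{p,q}(u_p*_gu_q)\otimes e_p(x_1,e_q(x_2,x_3))+\sum_{p,q}(u_p*_{\tau g}u_q)\otimes e_p(x_2,e_q(x_1,x_3)).$$
Condition (H) says that this holds in $C\otimes P(3)$ for all $g\in\Omega$, so it implies (C2). The converse holds because the free algebra on $x_1,x_2,x_3$ is a split extension of the free algebra on $x_1,x_2$.

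If $C$ satisfies (C1) and (H) for $\mathcal V$, then $C\otimes K$ does so for $\mathcal V_K$. If $C$ satisfies them for $\mathcal V_K$, then its underlying $F$-space does so for $\mathcal V$, since $C\otimes_FA=C\otimes_K(K\otimes_FA)$. ∎

## 3. Proof of Theorem A

The map $\rho$ is natural in $B$ and determines the extension, so (c) implies (a). Clearly (a) implies (b).

For (b)⇒(c) we use elements modelled on matrix units $E_{ij}$, in the spirit of Jacobson–Rickart [JR] and the coordinatisation of root-graded Lie algebras [BM]. Write $y\perp y'$ if $e(y,y')=0$ for all $e\in\Omega$. This relation is symmetric.

**Lemma 2.** *Let $X$ be abelian with basis $(v_i)_{i\in I}$, where $|I|\ge 2d+2$. Let $T$ weakly represent the actions on $X$. Then there are injective maps $t_{ij}:U\to T$, for $i\ne j$, such that:*

* **(R1)** *each $t_{ij}$ is linear;*
* **(R2)** *$t_{ij}(u)\perp t_{kl}(u')$ if $j\ne k$ and $l\ne i$;*
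* **(R3)** *for $i\neq j$, the product $e(t_{ik}(u),t_{kj}(u'))$ is independent of $k\notin\{i,j\}$;*
* **(R4)** *for distinct $i,j,k$, all $g\in\Omega$ and all $\varphi\in P(3)^*$,*
$$t_{ij}(\varphi_0(-,g))=\sum_{p,q}\big(\varphi_1(e_p,e_q)\,g+\varphi_2(e_p,e_q)\,\tau g\big)\big(t_{ik}(u_p),t_{kj}(u_q)\big).$$

*Proof.* Write $\nu:B\to T$ for the homomorphism assigned to a split extension of $B$ by $X$.

Call a subspace $Z\subseteq\operatorname{End}X$ *null* if $ZZ=0$. For null $Z$, define operations on $(U\otimes Z)\oplus X$ by
$$e\big((z,x),(z',x')\big)=\big(0,\;z(e)x'+z'(\tau e)x\big).$$
The identities of $\mathcal V$ of degree two hold, and all products of three elements vanish. So this is a split extension in $\mathcal V$ of the abelian algebra $U\otimes Z$, and its map $\rho$ is the inclusion.

Thus each $z\in U\otimes Z$ defines a split extension of the one-dimensional abelian algebra $F$, with $\rho(1)=z$. Let $\langle z\rangle\in T$ be the corresponding element $\nu(1)$; compare [B+, Lemma 2.6]. It does not depend on $Z$, and it determines $z$. For any split extension of $B$ by $X$, naturality gives
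$$\nu(b)=\langle\rho(b)\rangle\quad\text{if } b\perp b\text{ and }\rho(b)\in U\otimes Z\text{ for some null }Z. \tag{1}$$
In particular, $\langle-\rangle$ is linear on each $U\otimes Z$, and its values there are mutually $\perp$.

Put $t_{ij}(u)=\langle u\otimes E_{ij}\rangle$. Injectivity, (R1) and (R2) follow at once. For distinct $i,j,k,l$, the operators $E_{ik}+E_{il}$ and $E_{kj}-E_{lj}$ span a null space. Hence
$$t_{ik}(u)+t_{il}(u)\ \perp\ t_{kj}(u')-t_{lj}(u'). \tag{2}$$
Given (R2), this is equivalent to (R3).

For (R4), let $\varphi\ne0$. The free algebra on $x_1,x_2,x_3$ is multigraded. Factor out $\ker\varphi$ and all components of degree at least two in some variable. The quotient is a split extension $B\oplus Y$, where $B$ is generated by $x_1,x_2$ and $Y$ is an abelian ideal with basis
$$x_3,\qquad e_q(x_2,x_3),\qquad e_q(x_1,x_3),\qquad \omega\qquad(1\le q\le d,\ \varphi(\omega)=1).$$
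Identify these with distinct basis vectors $v_j,v_{k_q},v_{l_q},v_i$. Taking the direct product with the abelian algebra on the remaining basis vectors gives a split extension of $B$ by $X$. In it,
$$\rho(x_1)=\sum_qu_q\otimes E_{l_qj}+\sum_{p,q}\varphi_1(e_p,e_q)\,u_p\otimes E_{ik_q},$$
$$\rho(x_2)=\sum_qu_q\otimes E_{k_qj}+\sum_{p,q}\varphi_2(e_p,e_q)\,u_p\otimes E_{il_q},$$
$$\rho(g(x_1,x_2))=\varphi_0(-,g)\otimes E_{ij}.$$
The matrix units in each line span a null space. By (1), the corresponding values of $\nu$ are obtained by replacing each $u\otimes E_{ab}$ with $t_{ab}(u)$. Expanding $\nu(g(x_1,x_2))=g(\nu x_1,\nu x_2)$ with (R2) and (R3) gives (R4). ∎

Now assume (b). Let $\mathbb T$ be the $\mathcal V$-algebra with generators $t_{ij}(u)$, for $i\neq j$ in $\mathbb N$ and $u\in U$, and relations (R1)–(R4). Permutations of $\mathbb N$ act on $\mathbb T$ by automorphisms.

**Step 1: each $t_{ij}:U\to\mathbb T$ is injective.** An equation $t_{ij}(u)=0$ follows from finitely many relations, which involve finitely many indices. Lemma 2, applied to a large enough $X$, then gives $u=0$.

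**Step 2: mixed monomials vanish.** By Step 1 and (R4), $\varphi_1=\varphi_2=0$ implies $\varphi=0$. So $P(3)$ is spanned by the elements $e(x_1,f(x_2,x_3))$ and $e(x_2,f(x_1,x_3))$. (These are the $\lambda/\mu$-rules of [GTVV].) Hence $\{y:y\perp x\}$ is a subalgebra, for every element $x$ of a $\mathcal V$-algebra.

It follows that if two sets are mutually $\perp$, then so are the subalgebras they generate. By induction on degree, every monomial in elements of the two sets that involves both sets is zero.

**Step 3: path elements.** A *path element* from $i$ to $j$ is an element
$$h(y_1,\dots,y_n),\qquad h\in P(n),\quad y_s=t_{i_{s-1}i_s}(w_s),\quad w_s\in U,$$
where $n\geq1$ and the indices $i=i_0,i_1,\dots,i_n=j$ are distinct. We claim that it does not depend on the interior indices.

Replace one interior index $i_r$ by an unused one. This changes $y_r,y_{r+1}$ into $y'_r,y'_{r+1}$. In each of
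$$h(\dots,y_r+y_r',\,y_{r+1}-y'_{r+1},\dots),\qquad h(\dots,y_r,y'_{r+1},\dots),\qquad h(\dots,y'_r,y_{r+1},\dots),$$
the first $r$ arguments are $\perp$ to the others, by (R2) and (2). All three therefore vanish by Step 2. Expanding the first gives
$$h(\dots,y_r,y_{r+1},\dots)=h(\dots,y'_r,y'_{r+1},\dots).$$
Any two choices of interior indices are connected by such replacements, which proves the claim.

**Step 4: the coordinate algebra.** Let $\mathbb T_{ij}$ be the span of the path elements from $i$ to $j$. Put $C=\mathbb T_{01}$, and embed $U$ in $C$ by $t_{01}$. A permutation sending $(0,1)$ to $(i,j)$ induces a linear isomorphism $C\to\mathbb T_{ij}$. By Step 3 it does not depend on the permutation. It extends $t_{ij}$, and we give it the same name.

Choosing unused, disjoint sets of interior indices, we obtain two facts:

* $\mathbb T_{ij}\perp\mathbb T_{kl}$ if $j\ne k$ and $l\ne i$, by (R2) and Step 2;
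* $e(\mathbb T_{ij},\mathbb T_{jk})\subseteq\mathbb T_{ik}$ for distinct $i,j,k$, by concatenating paths.

Define $*_e$ by
$$t_{ik}(c*_ec')=e\big(t_{ij}(c),t_{jk}(c')\big).$$
By symmetry this is independent of the distinct indices $i,j,k$. Relation (R4) is now exactly (H).

It remains to prove (C1). Let $A_0$ be the span of the $E_{ij}$ with $i<j$. The two facts above show that $c\otimes E_{ij}\mapsto t_{ij}(c)$ is a homomorphism $C\otimes A_0\to\mathbb T$. It is injective on each $C\otimes E_{ij}$.

Let $h$ be a multilinear identity of $\mathcal V$. In any $C\otimes A$,
$$h(c_1\otimes a_1,\dots,c_n\otimes a_n)=\sum_{\pi\in S_n}h_\pi(c_1,\dots,c_n)\otimes a_{\pi(1)}\cdots a_{\pi(n)},$$
where the $h_\pi$ do not depend on $A$. Fix $\pi$ and take $a_{\pi(s)}=E_{s-1,s}\in A_0$. The value is $h_\pi(c_1,\dots,c_n)\otimes E_{0n}$, and it maps to zero because $\mathbb T\in\mathcal V$. So every $h_\pi$ vanishes, and (C1) holds. ∎

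## 4. Constraints on coordinate algebras, and Theorem C

Let $C$ be a coordinate algebra. Put
$$S=\{\varphi_1:\ \varphi\in P(3)^*,\ \varphi_2=0\}\subseteq U\otimes U,\qquad\theta=m|_S .$$
By (H), $\theta\varphi_1=\varphi_0$ whenever $\varphi_2=0$. Thus $\theta$ takes values in $U\otimes U$. Write
$$J=\tau\otimes\tau,\qquad S'=JS,\qquad \sigma=(\tau\otimes1)\theta.$$

**Lemma 3.**

* **(S0)** *For $c_1,c_2,c_3\in C$ and $\xi\in C^*$, the "right form" $(e,f)\mapsto\xi(c_1*_e(c_2*_fc_3))$ lies in $S$. Its image under $\theta$ is the "left form" $(e,f)\mapsto\xi((c_1*_fc_2)*_ec_3)$.*
* **(S1)** *$\theta$ is a bijection $S\to S'$, and $\theta J\theta=J$ on $S$.*
* **(S2)** *If $s,\sigma s\in S$, then $\sigma^2s\in S$ and $\sigma^3s=-s$.*
* **(S3)** *Suppose $m(x\otimes x)=x\otimes w$ with $x,w\in U$ nonzero. Then $w\otimes w\in S$ and $\theta(w\otimes w)=w\otimes w$. If also $\tau w\in Fw$, then $\tau w=-w$. In particular, these conclusions hold whenever $m(w\otimes w)$ is a nonzero multiple of $w\otimes w$.*
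* **(S4)** *For $c\in C$ and $\xi\in C^*$, define $M,N\in\operatorname{End}U$ by $Mu=(\xi\otimes1)m(u\otimes c)$ and $Nu=(\xi\otimes1)m(c\otimes u)$. Then $(M\otimes1)S'\subseteq S'$ and $(N\otimes1)S'\subseteq S$.*

*Proof.* (S0) Evaluate $P(3)$ at $x_s=c_s\otimes E_{s-1,s}$ in $C\otimes A_0\in\mathcal V$, and apply $\xi$ to the coefficient of $E_{03}$. The resulting $\varphi$ has $\varphi_2=0$, and $\varphi_1,\varphi_0$ are the two forms.

(S1) Interchanging $x_1$ and $x_3$ turns $(\varphi_1,\varphi_2,\varphi_0)=(s,0,\theta s)$ into $(J\theta s,0,Js)$. So $J\theta$ is an involution of $S$.

(S2) Put $\psi_i(e,f)=\varphi(e(x_i,f(x_{i+1},x_{i+2})))$, with indices modulo 3. The triples $(\psi_1,\psi_2,\psi_3)$ form a vector space stable under cyclic shifts. Its elements with $\psi_2=0$ are the triples $(s,0,\sigma s)$ with $s\in S$. Under the hypothesis it contains $(\sigma s,s,0)-(\sigma s,0,\sigma^2s)$, and hence the shift $(-\sigma^2s,0,s)$.

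(S3) Apply (S0) to $(x,x,x)$ with $\xi(x)=1$. Both forms equal $w\otimes w$. If $\tau w=\varepsilon w$, then $\varepsilon^2=1$, and (S2) gives $\varepsilon^3=-1$.

(S4) Statement (S0) is linear in $c_1\otimes c_2\otimes c_3$. For $s\in S$, the left form of $s\otimes c$ is $(M\otimes1)\theta s$, and the right form of $c\otimes s$ is $(N\otimes1)\theta s$. ∎

**Proposition 4.** *If $S=U\otimes U\ne0$, then $\dim U=1$, $\tau=-1$ and $\theta=1$.*

The proof uses the Baaj–Skandalis construction of a Hopf algebra from the pentagon equation [BS, D], which we spell out. We also use the following results of Larson and Sweedler [Mo, Theorems 1.9.4 and 2.1.3]. A finite-dimensional Hopf algebra $\mathcal B$ has a bijective antipode, its Hopf modules are free as modules, and it contains $\Lambda\neq0$ with $b\Lambda=\epsilon(b)\Lambda$ for all $b\in\mathcal B$.

*Proof.* By (S1), $U$ is closed under the products of $C$, and $\theta$ is invertible. Let $\Pi$ be $\theta$ followed by the flip, so that $\Pi(c\otimes c')=\sum_pu_p\otimes(c*_{e_p}c')$. On $U^{\otimes3}$,
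$$\Pi_{13}\Pi_{23}(c_1\otimes c_2\otimes c_3)=\sum u_p\otimes u_q\otimes c_1*_{e_p}(c_2*_{e_q}c_3),$$
$$\Pi_{23}\Pi_{12}(c_1\otimes c_2\otimes c_3)=\sum u_q\otimes u_p\otimes (c_1*_{e_q}c_2)*_{e_p}c_3.$$
So (S0) is the pentagon equation $\Pi_{12}\Pi_{13}\Pi_{23}=\Pi_{23}\Pi_{12}$.

Write $\Pi=\sum a_i\otimes b_i$, where $(a_i)$ and $(b_i)$ are bases of subspaces $\mathcal A,\mathcal B\subseteq\operatorname{End}U$. Put $\Delta(b)=\Pi(b\otimes1)\Pi^{-1}$. The pentagon equation gives
$$\sum a_ia_j\otimes b_i\otimes b_j=\sum a_k\otimes\Delta(b_k),\tag{3}$$
$$\sum a_i\otimes a_j\otimes b_ib_j=\sum\Pi^{-1}(1\otimes a_k)\Pi\otimes b_k.\tag{4}$$
Hence $\mathcal A$ and $\mathcal B$ are closed under multiplication. By Cayley–Hamilton, $\mathcal A\otimes\mathcal B$ contains $1\otimes1$ and $\Pi^{-1}$. So both algebras contain $1$, and we may take $a_1=1$.

Identify $\mathcal A$ with $\mathcal B^*$ by declaring the two bases dual. By (3), the algebra homomorphism $\Delta$ maps $\mathcal B$ to $\mathcal B\otimes\mathcal B$ and is the transpose of the product of $\mathcal A$. It is therefore coassociative, with counit $\epsilon$ the coefficient of $b_1$. Applying $\epsilon$ to the last factor of (4) shows that $\epsilon$ is multiplicative. In the convolution algebra $\operatorname{End}\mathcal B=\mathcal A\otimes\mathcal B$, the identity map is the invertible element $\Pi$. Thus $\mathcal B$ is a Hopf algebra.

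By (3), $\delta(u)=\sum a_iu\otimes b_i$ makes $U$ a right $\mathcal B$-comodule. The equation $\Pi(b\otimes1)=\Delta(b)\Pi$ gives $\delta(bu)=\Delta(b)\delta(u)$. So $U$ is a Hopf module, hence free over $\mathcal B$. Choose $0\ne a\in\Lambda U$. Then $\Pi(u\otimes a)=u\otimes a$, that is, $\theta(u\otimes a)=a\otimes u$ for all $u\in U$.

By (S1), also $\theta(\tau a\otimes u)=u\otimes\tau a$. Using (S2) for the last equation, we get
$$\sigma(u\otimes a)=\tau a\otimes u,\qquad\sigma(\tau a\otimes u)=\tau u\otimes\tau a,\qquad\sigma(\tau u\otimes\tau a)=-u\otimes a .$$
Computing $\sigma(\tau a\otimes\tau a)$ from the second and third equations gives $\tau a=-a$. The first and third then give $a\otimes\tau u=-u\otimes a$ for every $u$. Hence $U=Fa$, $\tau=-1$ and $\theta=1$. ∎

For an associative algebra $A$, let $A^-$ be its commutator algebra. Let $A^\sharp$ be $A\times A$ with the left Leibniz product $(l,r)(l',r')=([l,l'],[l,r'])$. The following fact is standard.

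**Lemma 5.** *The multilinear identities common to all $A^\sharp$ follow from the left Leibniz identity. Those common to all $A^-$ follow from anticommutativity and the Jacobi identity.*

*Proof.* Modulo the stated identities, a multilinear polynomial is a combination of monomials $x_{\pi(1)}(x_{\pi(2)}(\cdots x_{\pi(n)}))$. In the second case we may require $\pi(n)=n$.

In the free associative algebra on $y_1,\dots,y_n$, the commutators $[y_{\pi(1)},[\dots,y_{\pi(n)}]]$ with fixed $\pi(n)=k$ are linearly independent, as one sees from the words ending in $y_k$. This proves the second claim. For the first, substitute $x_k=(0,y_k)$ and $x_i=(y_i,0)$ for $i\neq k$. Only the monomials ending in $x_k$ survive. ∎

**Proof of Theorem C.** The listed varieties are action representable, with representing objects $0$ and $\operatorname{Der}X$ respectively [GTVV, Theorem 1.12].

Conversely, let $\mathcal V$ be action representable with $U\ne0$. It has a coordinate algebra by Theorem A. Let $X$ be abelian with basis $v_0,v_1,v_2$, and let $u,u'\in U$. As in Lemma 2, abelian algebras $Fb_1$ and $Fb_2$ act on $X$ with $\rho(b_1)=u\otimes E_{01}$ and $\rho(b_2)=u'\otimes E_{12}$. By representability, these actions extend to their coproduct.

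Evaluate $P(3)$ at $(b_1,b_2,v_2)$ in the resulting split extension and take the coefficient of $v_0$. This gives $\varphi_1=u\otimes u'$ and $\varphi_2=0$. So $S=U\otimes U$.

By Proposition 4, $\Omega$ is spanned by one anticommutative operation, and (H) reads $\varphi_0=\varphi_1-\varphi_2$. This is the Jacobi identity. By (C1), $\mathcal V$ contains every $U\otimes A\cong A^-$. Lemma 5 excludes further identities. ∎

Theorem A also settles the case of Poisson algebras whose associative product need not be commutative. These were shown not to be action representable in [M2].

**Corollary 6.** *In characteristic not 2, the variety of algebras with an associative product and a Lie bracket satisfying $\{x,yz\}=\{x,y\}z+y\{x,z\}$ is not WAR.*

*Proof.* Suppose $C$ is a coordinate algebra. Let $L,R,D\in U$ be dual to $x_1x_2$, $x_2x_1$, $\{x_1,x_2\}$. Write $\succ$ and $\cdot$ for the products of $C$ attached to the first and third operations.

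The space $A_0$ is in the variety with (product, bracket) equal to $(xy,0)$, $(0,[x,y])$ or $(xy,[x,y])$. Evaluating at $(E_{01},E_{12},E_{23})$ and using (H) gives $m(w\otimes w)=w\otimes w$ for $w=L,\ D,\ L+D$. Hence
$$D\cdot D=D,\qquad D\succ D=0,\qquad L\succ D+D\succ L=D.$$
The derivation rule, applied to the elements $c_s\otimes E_{s-1,s}$ in all orders, gives
$$c_1\cdot(c_2\succ c_3)=(c_1\cdot c_2)\succ c_3=c_1\succ(c_2\cdot c_3)=(c_1\succ c_2)\cdot c_3 .$$
So $L\succ D=L\succ(D\cdot D)=L\cdot(D\succ D)=0$ and $D\succ L=(D\cdot D)\succ L=(D\succ D)\cdot L=0$. This forces $D=0$, a contradiction. ∎

## 5. Proof of Theorem B

Now $\operatorname{char}F\ne2$ and there is one multiplication, so $\dim U\le2$. If $\dim U=2$, then $\tau$ has both eigenvalues $\pm1$. A basis of $U$ of the form $L,\ R=\tau L$ is dual to $\star,\tau\star$ for a reparametrised product $\star$.

### Sufficiency

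Write $l_y=y\star-$ and $r_y=-\star y$.

* **Type 1.** If $P(3)=0$, take $C=U$ with zero products. Otherwise $(x\star y)\star z=0$ shows that $\mathcal V$ is neither commutative nor anticommutative. So $\mathcal V$ has no identity of degree two, and it contains every algebra whose triple products vanish. One such algebra is $(\operatorname{End}X)^2$ with $(l,r)\star(l',r')=(0,\,a\,ll'+b\,l'l)$. The two identities say that $y\mapsto(l_y,r_y)$ is a homomorphism into it.
* **Type 2.** Use $\operatorname{Der}X$.
* **Type 3.** The map $y\mapsto([y,-],\,y\circ-)$ is a homomorphism into $(\operatorname{End}X)^2$, where $\circ$ is zero and the bracket of $(f,g)$ and $(f',g')$ is $([f,f'],0)$.
* **Type 4.** The map $y\mapsto(l_y,r_y)$ is a $\star$-homomorphism into $(\operatorname{End}X)^\sharp$; compare [CMM].
* **Type 5.** Over $F(\sqrt q)$ this is the variety of associative algebras, reparametrised, which is WAR by [J]. Apply Theorem A and Lemma 1.

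### Necessity

Let $C$ be a coordinate algebra. We may assume that $U$ generates $C$. Let $C^2$ be the span of all products in $C$.

Let $W\subseteq U$ be the smallest subspace with $\varphi_1\in W\otimes U$ for all $\varphi\in P(3)^*$. Permuting the variables shows that the corresponding subspace for $\varphi_2$ is $W$, and that for $\varphi_0$ is $\tau W$. By (H),
$$\tau W\subseteq C^2.$$
If $W=0$, then $P(3)=0$ and $\mathcal V$ has type 1. Three cases remain.

#### Case I: $W=Fw$ with $\tau w=\pm w$

All left forms lie in $w\otimes U$, so $C^2*_eC=0$ whenever $w(e)=0$. Since $w\in C^2$, we get $m(w\otimes U)\subseteq C\otimes w$. By (H), every $\varphi_0$ is a multiple of $w\otimes w$. By symmetry, so are all $\varphi_1$ and $\varphi_2$.

Applying (H) with $\varphi_0\neq0$ shows that $m(w\otimes w)$ is a nonzero multiple of $w\otimes w$. By (S3), $m(w\otimes w)=w\otimes w$ and $\tau w=-w$.

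Thus $w(\circ)=0$, so all triple products involving $\circ$ vanish, and (H) is the Jacobi identity for $[\,,]$. So $\mathcal V$ satisfies the identities of type 3. It also contains every $w\otimes A\cong A^-$. By Lemma 5 it has no further identity of degree at least three, and its only possible identity of degree two is $x\circ y=0$. So $\mathcal V$ has type 2 or 3.

#### Case II: $W=FL$ with $L$ and $R=\tau L$ independent

Here $\mathcal V$ satisfies $(x\star y)\star z=0$. Write $\succ$ for $*_\star$ and $\prec$ for $*_{\tau\star}$. By (S0), $C^2\succ C=0$ and $C\prec C^2=0$. Since $R\in C^2$, also $C\prec R=0$.

Put $\varphi_{ijk}=\varphi(x_i\star(x_j\star x_k))$. Evaluating the second factor of (H) at $\star$ gives
$$\varphi_{312}\,R=\varphi_{123}\,(L\succ L)+\varphi_{132}\,(L\succ R)+\varphi_{213}\,(L\prec L).$$
Suppose $\mathcal V$ is not of type 1. Then some $\varphi$ has $\varphi_{312}=1$ and $\varphi_{123}=\varphi_{213}=0$. So $L\succ R=\gamma R$ with $\gamma\neq0$.

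The triple $(L,L,R)$ now has a nonzero right form, since $L\succ(L\succ R)=\gamma^2R$. All its left forms vanish. This contradicts (S0) and (S1).

#### Case III: $W=U$ and $\dim U=2$

Now $U\subseteq C^2$, so $C=C^2$. View tensors in $U\otimes U$ as $2\times2$ matrices. By Proposition 4, $\dim S\le3$. A plane of matrices of rank at most one has the form $w\otimes U$ or $U\otimes v$. So the following five subcases are exhaustive.

**(a) $S\subseteq w\otimes U$ for some $w\ne0$.** We show that this is impossible.

By (S0) and $C=C^2$, the product $*_e$ vanishes when $w(e)=0$. So $c*_ec'=w(e)\,cc'$ for a single product on $C$. All left and right forms are multiples of $w\otimes w$, and some are nonzero because $C=C(CC)$. By (S1) and (S3), $\theta(w\otimes w)=w\otimes w$. Hence the product is associative, by (S0), and $ww=w$. Since $w\otimes w\in S'\subseteq\tau w\otimes U$, (S3) also gives $\tau w=-w$.

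By (H), $\varphi_0\in U\otimes w$. By symmetry, $\varphi_i=a_i\otimes w$ for $i=0,1,2$, with $a_i\in U$. Then (H) reads $a_0=(a_1-a_2)w$, which implies $a_0w=a_0$. As $\varphi$ varies, the $a_0$ span $\tau W=U$. So $uw=u$ for all $u\in U$, and therefore $a_0=a_1-a_2$.

For $z_i=x_i\circ[x_{i+1},x_{i+2}]\in P(3)$, this gives $z_3=z_1+z_2$. Cyclically, $z_1=z_2+z_3$, so $2z_2=0$. Thus $a_2(\circ)=0$ for all $\varphi$, contradicting $W=U$.

**(b) $S=U\otimes v$ for some $v\neq0$.** This is also impossible.

By (S1), $m(u\otimes v)=Gu\otimes\tau v$ with $G\in\operatorname{GL}(U)$. For $u\ne0$, the triple $(u,v,v)$ has the left form $\xi(G^2u)\,\tau v\otimes\tau v$, which is nonzero for suitable $\xi$. The corresponding right form is nonzero and lies in both $U\otimes\tau v$ and $S$. So $\tau v=\varepsilon v$ with $\varepsilon=\pm1$.

Now $\sigma S=S$. By (S1), $\sigma^2=1$, and by (S2), $\sigma^3=-1$. So $\sigma=-1$, that is, $m(u\otimes v)=-\tau u\otimes v$.

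The right form of $(u,v,v)$ is then $\varepsilon\,\xi(\tau u)\,v\otimes v$, which $\theta$ sends to $-\xi(\tau u)\,v\otimes v$. The left form is $\xi(u)\,v\otimes v$. So (S0) forces $\tau=-1$ on $U$, a contradiction.

**(c) $S$ or its annihilator in $\Omega\otimes\Omega$ is spanned by a tensor of rank two.** This too is impossible.

The same description holds for $S'$. In (S4), $M$ must therefore be scalar, and $N$ must be a multiple of one fixed invertible matrix $N_0$. So for each $\xi\in C^*$ there are linear forms $\lambda,\lambda'$ on $U$ with
$$(\xi\otimes1)m(u\otimes v)=\lambda(v)\,u=\lambda'(u)\,N_0v\qquad(u,v\in U).$$
Taking $0\ne u\in\ker\lambda'$ gives $\lambda=0$. Thus $m$ vanishes on $U\otimes U$, contradicting (S1).

**(d) $\dim S=3$, and its annihilator is spanned by a tensor of rank one.** We show that $\mathcal V$ has type 4.

Write $S=L\otimes U+U\otimes v$ and put $R=\tau L$. Then $S'=R\otimes U+U\otimes\tau v$. Applying (S4) to $R\otimes U\subseteq S'$ gives $MR\in FR$ and $NR\in FL$. That is,
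$$m(R\otimes C)\subseteq C\otimes R,\qquad m(C\otimes R)\subseteq C\otimes L. \tag{5}$$

Suppose $R\in FL$. Then $\theta(L\otimes U)=U\otimes L\subseteq S'$, so $v\in FL$. By (5), $\theta S\subseteq U\otimes L$, contradicting $\dim S=3$. So $L,R$ is a basis.

By (5), $m(R\otimes R)=0$. Hence $R\otimes R\notin S$ and $v\notin FR$. Since $\theta(L\otimes R)$ is a nonzero element of $S'\cap(U\otimes L)$, it equals $\gamma R\otimes L$ with $\gamma\ne0$.

Write $\theta(L\otimes L)=L\otimes y+R\otimes y'$. Applying (S0) to $(L,L,R)$ with $\xi(R)=1$ gives
$$\gamma^2\,\theta(L\otimes L)=\gamma\,L\otimes y .$$
So $y'=0$, $y\neq0$ and $\gamma=1$.

By (S3) and (S1), both $y\otimes y$ and $\tau y\otimes\tau y$ lie in $S$. So $y,\tau y\in FL\cup Fv$. Neither lies in $FL$, since the other would then put $R\otimes R$ in $S$. Hence $\tau y\in Fy$, and (S3) gives $y=\eta(L-R)$ with $\eta\neq0$.

By (5), $m(R\otimes L)=c\otimes R$ for some $c\in C$. The equation $\theta(y\otimes y)=y\otimes y$ becomes
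$$\eta\,L\otimes(L-R)-R\otimes L-c\otimes R=(L-R)\otimes(L-R).$$
So $\eta=1$ and $c=-R$. We have found
$$m(L\otimes L)=L\otimes(L-R),\quad m(L\otimes R)=R\otimes L,\quad m(R\otimes L)=-R\otimes R,\quad m(R\otimes R)=0 .$$
Thus $C=U$ and $(C\otimes A,\star)=A^\sharp$. The first coordinate of (C2) is $l_{x\star y}=[l_x,l_y]$, which is the left Leibniz identity. By (C1) and Lemma 5 there are no further identities.

**(e) $\dim S=2$, and $S$ contains a tensor of rank two.** We show that $\mathcal V$ has type 5.

Extend scalars to the algebraic closure $\bar F$. The determinant is a nonzero quadratic form on $S'$, so $S'$ contains exactly one or exactly two lines of rank-one tensors.

*One line.* For suitable bases $a,a'$ and $b,b'$ of $U$,
$$S'=\langle a\otimes b,\ a\otimes b'+a'\otimes b\rangle,$$
where the brackets denote linear span. The only rank-one line of $S$ is spanned by $\tau a\otimes\tau b$. Fix $\xi\in C^*$ and put $\beta(u,v)=(\xi\otimes1)m(u\otimes v)$ for $u,v\in U$. Applying (S4) to the two generators of $S'$ gives:

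* (i) there is a linear form $\lambda$ with $\beta(a,v)=\lambda(v)a$ and $\beta(a',v)\in\lambda(v)a'+\langle a\rangle$;
* (ii) $\beta(u,a)\in\langle\tau a\rangle$, and if $\beta(u,a)=0$ then $\beta(u,U)\subseteq\langle\tau a\rangle$.

Suppose $\tau a\notin\langle a\rangle$. Then $\beta(a,a)=0$, so (ii) gives $\lambda=0$. Thus $\beta(U,U)\subseteq\langle a\rangle$, and the two parts of (ii) in turn give $\beta=0$. This holds for every $\xi$, contradicting (S1).

Suppose $\tau a\in\langle a\rangle$. Comparing (i) and (ii) for $\beta(a',a)$ gives $\lambda(a)=0$, so $m(a\otimes a)=0$. Also $a\otimes\tau b\in S$, and by (i) its image is a nonzero element of $S'\cap(U\otimes a)$. So $b\in\langle a\rangle$ and $a\otimes a\in S$. This again contradicts (S1).

*Two lines.* Here $S'=\langle a_1\otimes b_1,\ a_2\otimes b_2\rangle$ for bases $(a_i)$ and $(b_i)$ of $U$. By (S4), $m(a_j\otimes a_i)=c_{ji}\otimes a_j$ for some $c_{ji}\in C$, and $c_{ji}\ne0$ implies $a_j\otimes b_i\in S$.

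Since $S$ is neither $a_j\otimes U$ nor $U\otimes b_i$, the matrix $(c_{ji})$ has at most one nonzero entry in each row and column. Since $m(U\otimes U)\supseteq S'$, it has exactly one in each, and $m(U\otimes U)=S'$. Comparing the rank-one tensors of $S'$ shows that the lines $\langle b_1\rangle,\langle b_2\rangle$ are $\langle a_1\rangle,\langle a_2\rangle$ in some order.

If $c_{ji}\ne0$, then $m(a_j\otimes b_i)\ne0$ by (S1), which forces $b_i\in\langle a_i\rangle$. So the rank-one lines of $S'$ are spanned by the $a_k\otimes a_k$, and those of $S$ by the $\tau a_k\otimes\tau a_k$. It follows that $c_{ji}\ne0$ exactly when $j=i$, and that $\tau$ permutes the lines $\langle a_i\rangle$.

Each $m(a_i\otimes a_i)$ is thus a nonzero multiple of $a_i\otimes a_i$, and equals it by (S3). If $\tau$ preserved both lines, (S3) would give $\tau=-1$, which is false. So we may take $a_1=L$ and $a_2=R=\tau L$, and then
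$$m(L\otimes L)=L\otimes L,\qquad m(R\otimes R)=R\otimes R,\qquad m(L\otimes R)=m(R\otimes L)=0.$$
Thus $(C\otimes A,\star)=A\times A^{\rm op}$. By (C2), $l_{x\star y}=l_xl_y$, so $\star$ is associative. By (C1), $\mathcal V_{\bar F}$ has no further identity.

Rescale $\star$ to $x\circ y+\kappa[x,y]$, with $\kappa\neq0$. Then $\mathcal V_{\bar F}$ has type 5 with $q=\kappa^2$. The associator of $\circ$ and the nonzero element $[y,[x,z]]$ are both defined over $F$, so $q\in F$. Two spaces of multilinear identities that agree over $\bar F$ agree over $F$. Hence $\mathcal V$ has type 5.

This completes the proof for operadic varieties.

### Arbitrary identities

Let $F$ be infinite with $\operatorname{char}F\ne2,3$, and let $\mathcal V$ be any nontrivial variety with one multiplication. Its identities split into multihomogeneous components, and components of degree at most three are equivalent to their linearisations. Let $\mathcal V'\supseteq\mathcal V$ be defined by the multilinear identities of $\mathcal V$. Then $\mathcal V$ contains every algebra of $\mathcal V'$ in which all products of four elements vanish.

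The identities of type 1 force all products of four elements to vanish: substitute a product for $z$ in the second identity. So varieties of type 1 are operadic, and sufficiency is already proved.

Suppose $\mathcal V$ is WAR. In every split extension used to prove Lemma 2 for $\mathcal V'$, products of four elements vanish, so these extensions lie in $\mathcal V$. The conclusion of Lemma 2 therefore holds for $\mathcal V'$. The rest of Section 3 uses only that conclusion, so $\mathcal V'$ is on the list. If it has type 1, then $\mathcal V=\mathcal V'$.

In types 2–5, and for $n\ge3$, the degree $n$ part of the free algebra on a vector space $Y$ embeds naturally in $Y^{\otimes n}$. This is the standard description of free Lie, Leibniz and associative algebras, after extending scalars in type 5. The complete linearisations of distinct words of the same multidegree have disjoint nonempty supports. So every nonzero multihomogeneous element of a free $\mathcal V'$-algebra has a nonzero linearisation. Hence again $\mathcal V=\mathcal V'$. ∎

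**Corollary 7.** *Under the hypotheses of Theorem B, a WAR variety of commutative or anticommutative algebras either has all triple products zero or is the variety of all Lie algebras. No WAR variety properly contains the variety of associative algebras. In particular, Jacobi–Jordan algebras, anticommutative antiassociative algebras and alternative algebras are not WAR.*

*Proof.* Types 3–5 have no identity of degree two. In type 1, commutativity or anticommutativity kills all triple products. For the second claim, type 1 is nilpotent, while types 2–5 have $\dim P(n)\le n!$ for all $n$. ∎
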